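\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\CURTAINs}{\textsc{Curtain}s\xspace}
\newcommand{\CATHODE}{\textsc{Cathode}\xspace}
\newcommand{\CWoLa}{\textsc{CWoLa}\xspace}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cls}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Hemming the CURTAINs:\\ Side-Band Background Predictions with Second-Order Bias and Optimal Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a correction to background templates obtained by transporting side-band events into a signal region.
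It rests on the premise of \CURTAINs, that the transformation depends only on the change in mass, together with a rank condition on the side-band density.
The bias of the corrected template is given exactly by products of two estimation errors, the main one being the error of the transformer times the error of a conditional density estimate.
For a nonparametric class of smooth backgrounds in $d$ features, and a signal region of fixed width, the yield after any cut is predicted with error $O(n^{-1/2})$, and the resulting significance is asymptotically standard normal.
In the same class, for $d\geq3$, we prove that no fixed template and no uncorrected flow transport can keep its bias below the statistical uncertainty for all cuts, however it is trained.
The variance of the corrected prediction can be brought arbitrarily close to the semiparametric efficiency bound.
All results are analytical.
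\end{abstract}

\section{Introduction}

Many of the searches for new particles at the Large Hadron Collider (LHC) look for a narrow peak in an invariant mass spectrum.
Such a bump hunt needs little knowledge of the signal, since the background in a signal region can be inferred from the side-bands around it.
Its reach grows considerably when other features of the events are used to reject background.

The \CWoLa method~\cite{cwola,cwolabump} does this without a signal model, by training a classifier to separate the signal region data from a background template.
When the features are correlated with the mass, the template has to follow that correlation.
\CATHODE~\cite{cathode} interpolates a conditional density fitted to the side-bands.
\CURTAINs, introduced by Raine, Klein, Sengupta and Golling~\cite{curtains}, learns a transformation conditioned on the difference of two masses and uses it to move side-band events into the signal region.
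Later methods have improved the speed and quality of both constructions~\cite{f4f,feta,radot,sigma,transit}.

However, a template which is good enough to train a classifier need not be good enough to predict how many events pass a cut.
Errors in the trained network enter the prediction at first order, and the classifier is rewarded for finding them.
With no signal injected, Ref.~\cite{curtains} reports local excesses of up to $5\sigma$ for \CURTAINs and $4\sigma$ for \CATHODE at 5\% background efficiency, counting statistical uncertainties only.
The usual remedies are to assign a systematic uncertainty~\cite{das} or to fit a functional form to the spectrum after the cut.

In this paper we show that the first-order error can be measured in the side-bands and subtracted.
If the transformation depends only on the change in mass, so does the error of the transformer.
The non-closure in the signal region is then a linear function of the non-closure in the side-bands, and we construct this function explicitly.

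We first derive the exact bias of the corrected template, for an arbitrary trained transformer and density estimate (Theorem~\ref{th:bias}).
We then show that it predicts yields at the parametric rate and gives calibrated significances, for hard cuts on any classifier and without shrinking the signal region (Theorem~\ref{th:rate}).
A lower bound shows that the existing kinds of template cannot be trained to give this guarantee (Theorem~\ref{th:lower}).
Finally, we show that the variance of the prediction cannot be improved (Theorem~\ref{th:eff}), and obtain a global $p$-value for a sliding window scan.
The improvement is in the background prediction. We report no numerical study and make no claim about the separation power of the classifier.

\section{The Data Model}

One step of the sliding window covers a mass interval $I=[m_-,m_+]$.
The signal region $S$ is an interval in its interior, and $B=I\setminus S$ comprises the two side-bands.
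These regions stay fixed as the number of events grows.
The variable $m$ may be any monotone function of the invariant mass, such as its logarithm.

Each event has features $x\in\X=[0,1]^d$.
Background events are independent with density $\pi(m)p(m,x)$, where $\pi$ is the mass spectrum and $p(m,\cdot)$ is the conditional density of the features.
For a bounded Borel function $g$ on $S\times\X$, which we call a \emph{selection}, the quantity to be predicted is
\begin{equation}
\theta(g)=\int_S\int_\X g(m,x)\,p(m,x)\,dx\,dm .
\end{equation}
A typical selection is the indicator of a cut on a classifier, multiplied by a weight in mass.
Selections are extended by zero to $B\times\X$, and $\iint$ denotes integration over $I\times\X$.

The first $k\geq1$ features drift with the mass.
The other $d-k$ are not moved, but may be correlated with the first $k$ and may influence their drift.
The operators $\nabla$ and $\dv$ act on the first $k$ coordinates.
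A \emph{field} is a $C^1$ map $v:\X\to\R^k$ whose component $v_j$ vanishes where $x_j\in\{0,1\}$, so that its flow $\Phi_t$ preserves $\X$.

The premise of \CURTAINs is that a map depending only on $\Delta m$ carries $p(m,\cdot)$ to $p(m+\Delta m,\cdot)$.
If the map is smooth and is the identity at $\Delta m=0$, differentiating there gives
\begin{equation}\label{eq:flow}
\partial_m p+\dv(v\,p)=0
\end{equation}
for a field $v$ which does not depend on $m$.

Equation~\eqref{eq:flow} alone does not determine the signal region from the side-bands; Appendix~\ref{app:rank} gives a counterexample.
We therefore add a rank condition.
Fix a smooth probability density $\chi(m)$ supported in the interior of $B$.
With $\xi=(p,\nabla p)\in\R^{k+1}$, we require
\begin{equation}\label{eq:rank}
G(x)=\int\chi(m)\,\xi(m,x)\,\xi(m,x)^{\top}dm\;\succeq\;\gamma\,\mathrm{Id}\qquad\text{for all }x\in\X,
\end{equation}
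where $\gamma>0$. This condition involves only the side-band density.

Fix an integer $s>d/2+3$ and a constant $R$, and write $p_0=p(m_-,\cdot)$.
The class $\cls$ consists of all $(v,p,\pi)$ satisfying Eqs.~\eqref{eq:flow} and~\eqref{eq:rank} with
\begin{equation}\label{eq:class}
\|v\|_{C^{s+1}}\leq R,\qquad \|p_0\|_{C^s}\leq R,\qquad p_0\geq 1/R,\qquad 1/R\leq\pi\leq R,\qquad \mathrm{Lip}(\pi)\leq R .
\end{equation}
No functional form is assumed for $v$, $p_0$ or $\pi$.
A background is \emph{interior} if the inequalities in Eqs.~\eqref{eq:rank} and~\eqref{eq:class} are strict.
We take $R$ large enough and $\gamma$ small enough that the example in Appendix~\ref{app:rank} is interior.
The class then contains all small smooth perturbations of its $v$, $p_0$ and $\pi$.
The letters $c,C$ denote positive constants independent of the sample size.

The data are divided into a training sample and an evaluation sample $(M_i,X_i)$, each of $n$ events.
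Any signal is assumed to lie in $S$.

\section{Method}

\subsection{Corrected \CURTAINs}

Three objects are obtained from the training sample.
The transformer is the flow $\hat\Phi_t$ of a field $\hat v$.
The conditional density $\hat p\in C^2(I\times\X)$ plays the role of the \CATHODE model; it defines $\hat\xi$ and $\hat G$ as in Eq.~\eqref{eq:rank}, and $\hat G(x)$ must be invertible for all $x$.
The mass spectrum $\hat\pi$ is bounded above and away from zero.

We call $m\mapsto(m,\hat\Phi_{m-m_-}z)$ a \emph{trajectory}, and write $D=\partial_m+\hat v\cdot\nabla$ for the derivative along it.
For a bounded Borel function $f$ on $I\times\X$, define
\begin{align}
\ell f(m,x)&=\int_I f(m',\hat\Phi_{m'-m}x)\,dm',\\
Kf(m,x)&=\int_{m_-}^{m} f(m',\hat\Phi_{m'-m}x)\,dm'-\ell f(m,x)\int_{m_-}^{m}\chi(m')\,dm' .
\end{align}
The function $\ell f$ is constant on trajectories. Hence $Kf$ vanishes at $m_\pm$ and
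\begin{equation}\label{eq:DK}
DKf=f-\chi\,\ell f .
\end{equation}
The \CURTAINs prediction transports each side-band event to every mass in $S$.
With side-band events weighted by $\chi/\pi$ and unlimited oversampling, it is
\begin{equation}\label{eq:plain}
\hat\theta_0(g)=\frac1n\sum_{i=1}^n\frac{\chi(M_i)}{\pi(M_i)}\,\ell g(M_i,X_i).
\end{equation}

To see how to correct it, let $u=\hat v-v$. By Eq.~\eqref{eq:flow} the non-closure of the transformer is
\begin{equation}\label{eq:nonclosure}
\partial_m p+\dv(\hat v p)=\dv(u\,p)=a(x)\cdot\xi(m,x),\qquad a=(\dv u,\,u).
\end{equation}
At each $x$ it is a combination of $k+1$ functions of the mass, with the same coefficients in the side-bands as in the signal region.
We will see that the bias of $\hat\theta_0$ is the integral of Eq.~\eqref{eq:nonclosure} against $Kg$.
The correction alters $Kg$ in the side-bands so that it becomes orthogonal to $\hat\xi$.

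Choose a bounded Borel $f$ equal to $g$ on $S\times\X$, and a function $\alpha\in C^2(\X)$.
The default is $f=g$ and $\alpha=0$.
The side-band part of $f$ and the function $\alpha$ are \emph{controls}, which serve to reduce the variance.
With $A=(\alpha,\nabla\alpha)$, set
\begin{equation}
\kappa=\chi\,\hat G^{-1}\hat\xi,\qquad
e_f(x)=\int_I Kf\;\hat\xi\,dm,\qquad
\dot e_f(x)=\int_I\big[(f-\chi\,\ell f)\,\hat\xi+Kf\;D\hat\xi\,\big]\,dm,
\end{equation}
and
\begin{align}
\Lambda&=Kf+\kappa\cdot(A-e_f),\label{eq:Lambda}\\
F&=f-\chi\,\ell f+D\kappa\cdot(A-e_f)+\kappa\cdot(\hat v\cdot\nabla A-\dot e_f).\label{eq:F}
\end{align}
As $\chi$ vanishes near $S$, we have $F=g$ on $S\times\X$.
No derivative of $g$ appears, so hard cuts and decision trees are allowed.
The corrected prediction is
\begin{equation}\label{eq:est}
\hat\theta(g)=-\int_B\hat\mu\,dm-\frac1n\sum_{i:\,M_i\in B}W(M_i,X_i),
\qquad
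\hat\mu(m)=\int_\X F\hat p\,dx,\qquad W=\frac{F-\hat\mu}{\hat\pi}.
\end{equation}
It uses no features of evaluation events in the signal region.

The value $F(m,x)$ involves $g$ only at points $(m',\hat\Phi_tx)$.
With the default controls, each side-band event thus still contributes transported copies of itself.
The copies now have signed weights, and their displacement $t$ is no longer tied to the assigned mass $m'$.

\subsection{Training and Mass Fitting}\label{sec:train}

The bias formula below holds for any training procedure.
To obtain rates without assuming anything about the accuracy of a network, we also specify one.

Let $\varepsilon_n=n^{-s/(2s+d)}$.
Take a smallest set $\mathcal N$ of pairs $(v,p)$ from $\cls$ such that every $p$ in the class is within $\varepsilon_n$ of a member in the supremum norm.
The pair $(\hat v,\hat p)$ maximises the conditional likelihood of the side-band training events over $\mathcal N$.
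The spectrum $\hat\pi$ is a histogram of the training masses with $\lceil n^{1/3}\rceil$ equal bins, clipped to $[1/R,R]$.
Its variance and squared bias are both of order at most $n^{-2/3}$, so $\E\|\hat\pi-\pi\|_2^2\leq Cn^{-2/3}$.

\subsection{Anomaly Detection}

The classifier is trained on the training sample in any way, for example against an ordinary \CURTAINs template.
It determines $g$. The excess over the prediction and its significance are
\begin{equation}\label{eq:Z}
U=\frac1n\sum_{i=1}^nW(M_i,X_i)+\int_I\hat\mu\,dm,\qquad Z=\frac{\sqrt n\,U}{\hat\sigma},
\end{equation}
where $\hat\sigma^2$ is the sample variance of the $W(M_i,X_i)$.
When $(\hat v,\hat p)$ satisfy Eq.~\eqref{eq:flow}, as in Section~\ref{sec:train}, the integral in $U$ is zero by Lemma~\ref{lem:parts} below.

For a counting experiment take $g=\hat\pi(m)\one\{\text{event passes the cut}\}$.
The signal region then contributes to $nU$ the number of passing events minus the number expected from $\hat p$.
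The side-bands contribute the correction, and its statistical uncertainty is included in $\hat\sigma$.

\section{Comparison to other work}

The closest method is \CURTAINs itself~\cite{curtains}, from which we take the conditioning on the mass difference.
Its maximum likelihood successor~\cite{f4f}, \CATHODE~\cite{cathode}, FETA~\cite{feta}, RAD-OT~\cite{radot}, SIGMA~\cite{sigma} and TRANSIT~\cite{transit} differ in how the template is produced, and their accuracy is assessed numerically.
When they supply one template computed from the training data, they fall under Theorem~\ref{th:lower}.

Das et al.~\cite{das} predict yields directly from a template.
They estimate a relative shift from simulation and from the side-bands, and assign the shift as its own uncertainty.
Here the shift is computed for the particular cut, and what remains of it is proved to be smaller than the statistical error.
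Araz and Spannowsky~\cite{araz} calibrate scores by conformal prediction, with learned weights for the change between regions.

Another approach is to fit the mass spectrum after selection, possibly with a decorrelated score~\cite{lacathode}.
Chakravarti et al.~\cite{chakravarti} decorrelate by optimal transport and give a semiparametrically efficient test for a parametric background spectrum.
They leave the uncertainty of the transport map to future work.
Weight-and-C~\cite{weightandc} gives calibrated tests with weighted events, also for a parametrised spectrum.
Our analysis includes the error of the transport and needs no parametric spectrum.
It needs Eqs.~\eqref{eq:flow} and~\eqref{eq:rank} instead, so neither set of assumptions contains the other.

Removing a first-order error to leave a product of errors is a standard idea.
It underlies one-step and doubly robust estimation~\cite{bkrw,dml,mixed}, which has been examined for binned template fits in Ref.~\cite{croft}, and adjoint error correction in numerical analysis~\cite{pierce}.
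The rank condition resembles the one used for optical flow~\cite{lk}.
Botvinick-Greenhouse and Yang~\cite{bgy} use embedding theorems to show that finitely many densities determine a vector field, and we do not claim such identification as new.
Our contributions are the explicit correction in Eq.~\eqref{eq:F} and the four theorems about it.
We know of no earlier method which predicts yields across a blinded region of fixed width at the parametric rate when both the density and its transport are nonparametric.

\section{Results}

\subsection{Validating the corrected template}

We begin with the properties of $\Lambda$ and $F$.

\begin{lemma}\label{lem:parts}
For every $q\in C^1(I\times\X)$ and every field $u$,
\begin{equation}\label{eq:parts}
\iint qF=-\iint\Lambda\,\big(\partial_mq+\dv(\hat vq)\big),\qquad \iint\Lambda\,\dv(u\,\hat p)=0 .
\end{equation}
The first identity also holds with $(Kf,\,f-\chi\ell f)$ in place of $(\Lambda,F)$.
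For $r=2$ and $r=\infty$,
\begin{equation}\label{eq:bounds}
\|\Lambda\|_r+\|F\|_r\leq C\big(\|f\|_r+\|\alpha\|_{C^2}\big),
\end{equation}
where $C$ depends on the trained objects only through bounds on $\|\hat v\|_{C^1}$, $\|\hat p\|_{C^2}$ and $\|\hat G^{-1}\|_\infty$.
\end{lemma}

\begin{proof}
The function $Y=Kf\,\hat\xi$ vanishes at $m_\pm$. Extended by zero to all real $m$, it is Lipschitz along trajectories.
By Eq.~\eqref{eq:DK}, $\dot e_f=\int DY\,dm$.
Shifting the integration variable gives
\begin{equation}\label{eq:edot}
e_f(\hat\Phi_tx)=\int_\R Y(m+t,\hat\Phi_tx)\,dm=e_f(x)+\int_0^t\dot e_f(\hat\Phi_\tau x)\,d\tau .
\end{equation}
So $\Lambda$ is Lipschitz along trajectories, $D\Lambda=F$ almost everywhere on each, and $\Lambda=0$ at $m_\pm$.

Substitute $x=\hat\Phi_{m-m_-}z$, with Jacobian $\mathcal J(m,z)$.
By Liouville's formula the derivative of $q\mathcal J$ at fixed $z$ is $(\partial_mq+\dv(\hat vq))\mathcal J$.
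Integration by parts in $m$ gives the first identity. The same argument applies to $Kf$.

Since $\int\hat\xi\kappa^\top dm=\mathrm{Id}$, we have $\int\Lambda\hat\xi\,dm=A$. Therefore
\[
\iint\Lambda\dv(u\hat p)=\int_\X(\dv u,u)\cdot A\,dx=\int_\X\dv(\alpha u)\,dx=0,
\]
because $u$ is tangent to the boundary.

The Jacobians are bounded above and below, so $\ell$ and $K$ are bounded on $L^2$ and $L^\infty$.
The factors $\hat\xi$, $D\hat\xi$, $\kappa$ and $D\kappa$ are bounded, which gives Eq.~\eqref{eq:bounds}.
\end{proof}

Write $\E_n$ for the expectation over the evaluation sample with the training sample fixed.
The next result does not assume that the background lies in $\cls$.

\begin{theorem}[Exact bias]\label{th:bias}
Let $p\in C^1(I\times\X)$ be any conditional density and $v$ any field.
Put $u=\hat v-v$ and $\rho=\partial_mp+\dv(vp)$. For background events,
\begin{equation}\label{eq:bias}
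\E_n\hat\theta(g)-\theta(g)=
\iint\Lambda\,\dv\!\big(u\,(p-\hat p)\big)
+\int_B\Big(1-\frac{\pi}{\hat\pi}\Big)\int_\X F\,(p-\hat p)\,dx\,dm
+\iint\Lambda\rho .
\end{equation}
The same expression with $B$ replaced by $I$ equals $-\E_nU$.
For the uncorrected template,
\begin{equation}\label{eq:bias0}
\E_n\hat\theta_0(g)-\theta(g)=\iint Kg\,\dv(u\,p)+\iint Kg\,\rho .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mu(m)=\int Fp\,dx$. Since $F=g$ on $S\times\X$, we have $\theta(g)=\iint Fp-\int_B\mu$.
Also $\E_n\hat\theta(g)=-\int_B\hat\mu-\int_B(\pi/\hat\pi)(\mu-\hat\mu)$. Hence
\[
\E_n\hat\theta(g)-\theta(g)=-\iint Fp+\int_B\Big(1-\frac\pi{\hat\pi}\Big)(\mu-\hat\mu).
\]
The two identities in Eq.~\eqref{eq:parts} give
\[
-\iint Fp=\iint\Lambda\big(\rho+\dv(up)\big)=\iint\Lambda\big(\rho+\dv(u(p-\hat p))\big),
\]
which proves Eq.~\eqref{eq:bias}.
Likewise $\E_nU=\iint Fp-\int_I(1-\pi/\hat\pi)(\mu-\hat\mu)$.
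Finally, $\E_n\hat\theta_0(g)-\theta(g)=-\iint p\,(g-\chi\ell g)$, and Lemma~\ref{lem:parts} gives Eq.~\eqref{eq:bias0}.
\end{proof}

Under the \CURTAINs premise $\rho=0$.
The uncorrected bias is then linear in the error of the transformer, whereas each term of the corrected bias is a product of two errors.
The corrected bias vanishes if the density is right, whatever the transformer.
It also vanishes if the transformer and the mass spectrum are right, whatever the density.
If the premise fails, the last term of Eq.~\eqref{eq:bias} is the exact cost.

\subsection{Application to anomaly detection}

From here on the background is in $\cls$ and the training is that of Section~\ref{sec:train}.
In this subsection, all limits and orders in probability are uniform over $\cls$. Let
\[
\delta_j=n^{-(s-j)/(2s+d)},\qquad r_n=\delta_1\big(\delta_2+n^{-1/3}\big).
\]
The condition $s>d/2+3$ gives $\delta_1\delta_2=o(n^{-1/2})$ and $\delta_1=o(n^{-1/4})$. Hence $r_n=o(n^{-1/2})$.

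\begin{lemma}\label{lem:train}
With $a$ as in Eq.~\eqref{eq:nonclosure}, for $j=0,1$,
\[
\|a\|_{H^j(\X)}+\sup_{m\in I}\|(p-\hat p)(m,\cdot)\|_{H^j(\X)}=O_P(\delta_{j+1}).
\]
\end{lemma}

The proof is in Appendix~\ref{app:train}. The supremum includes the signal region, whose features were not used in the fit.

\begin{theorem}[Parametric rate and calibration]\label{th:rate}
Fix $R',\sigma_0>0$. Let the selection and controls be chosen from the training sample by any rule with $\|f\|_\infty+\|\alpha\|_{C^2}\leq R'$.
The following hold uniformly over such rules.
\begin{enumerate}
\item[(a)] For background events, $|\E_n\hat\theta(g)-\theta(g)|+|\E_nU|=O_P(r_n)$, even after taking the supremum over all such $(f,\alpha)$. Moreover $\hat\theta(g)-\theta(g)=O_P(n^{-1/2})$.
\item[(b)] Let $\sigma^2$ be the variance of $W$ for a background event, given the training sample, and suppose $\sigma\geq\sigma_0$ with probability tending to one. In the absence of signal, $Z$ converges in distribution to $N(0,1)$.
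\item[(c)] Suppose instead that both samples contain a fraction $t/\sqrt n$ of signal, with $t$ fixed and a fixed bounded density $p_{\rm sig}$ on $S\times\X$. Under the same condition on $\sigma$,
\[
Z-\frac t\sigma\iint p_{\rm sig}\,\frac{g-\hat\mu}{\hat\pi}\;\longrightarrow\;N(0,1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The pair $(\hat v,\hat p)$ belongs to the class, so $\Lambda$, $F$ and $W$ are bounded by a constant.
We have $\dv(u(p-\hat p))=a\cdot(\xi-\hat\xi)$.
By Cauchy--Schwarz, the right side of Eq.~\eqref{eq:bias}, with either $B$ or $I$, is at most
\[
C\|a\|_2\sup_m\|p-\hat p\|_{H^1(\X)}+C\|\pi-\hat\pi\|_2\sup_m\|p-\hat p\|_{L^2(\X)}
\]
in absolute value. This bound does not involve $(f,\alpha)$, and is $O_P(r_n)$ by Lemma~\ref{lem:train}.
The conditional variance of $\hat\theta(g)$ is at most $C/n$, which proves (a).

Given the training sample, the $W(M_i,X_i)$ are bounded, independent and identically distributed.
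By the Berry--Esseen theorem, $\sqrt n(U-\E_nU)/\sigma$ is within $C/\sqrt n$ of $N(0,1)$ in Kolmogorov distance when $\sigma\geq\sigma_0$.
Also $\hat\sigma^2-\sigma^2=O_P(n^{-1/2})$ and $\sqrt n\,\E_nU=o_P(1)$. This proves (b).

With signal, the $\chi^2$ divergence of one event from the background is at most $C/n$, so that of the training sample is bounded.
By Cauchy--Schwarz, training events whose probability tends to zero without signal have the same property with it.
The bound in (a) therefore still holds for the background part of the mean.
By linearity, $\E_nU=(t/\sqrt n)\iint p_{\rm sig}W+O_P(r_n)$, and the variance of $W$ changes by $O(n^{-1/2})$.
The argument for (b) now gives (c).
\end{proof}

The condition on $\sigma$ holds for a counting experiment whose background efficiency stays away from zero and one across $S$.
By (c), a cut which is more efficient for signal than for background by a fixed margin detects signal fractions of order $n^{-1/2}$.
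This is the same order as with a perfectly known background.

\subsection{Limits of uncorrected templates}

It might be hoped that better training would make the correction unnecessary.
We consider two kinds of prediction, each described by a finite measure $\nu$ on $S\times\X$.
\begin{enumerate}
\item[(i)] A \emph{fixed template} is any $\nu$ computed from the training sample. This includes a generative model with unlimited oversampling, and training events which have been transported or reweighted in any way.
\item[(ii)] An \emph{uncorrected transport} applies Eq.~\eqref{eq:plain} to independent events, using any field $\hat v$ with $\|\hat v\|_\infty\leq R$ computed from the training sample. Here $\nu(g)=\E_n\hat\theta_0(g)$.
\end{enumerate}
The largest bias over hard cuts is $\Delta(\nu,\theta)=\sup_E|\nu(\one_E)-\theta(\one_E)|$, where $E$ ranges over Borel subsets of $S\times\X$.

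\begin{theorem}[Lower bound]\label{th:lower}
There is $c>0$ such that, for every $n$ and every procedure of type (i) or (ii),
\[
\sup_{\cls}\;\E\,\Delta(\nu,\theta)\;\geq\;c\,n^{-(s+1)/(2s+d)} .
\]
This holds even if the training uses background events from the signal region.
\end{theorem}

The proof is in Appendix~\ref{app:lower}.
In units of $n^{-1/2}$ the bound is $c\,n^{(d-2)/(4s+2d)}$, which diverges for $d\geq3$.
In the same units the largest bias of the corrected template tends to zero.
For example, with five features and $s=10$, the two biases are at least $c\,n^{-0.44}$ and $O_P(n^{-0.68})$ respectively.

The theorem concerns the worst cut, and a given classifier may not find it.
That cut selects the region where the background exceeds the template, or its complement, which is the distinction an ideal \CWoLa classifier learns in the absence of signal.

\subsection{Statistical precision}

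We now fix a selection $g$ and an interior background, and ask whether any use of the side-bands could be more precise.
In the blinded experiment one observes $M$ for all events and $X$ only when $M\in B$.
Let $V_*$ be the semiparametric efficiency bound for $\theta(g)$ in this experiment, as defined in Appendix~\ref{app:eff}.
An estimator is \emph{regular} if its centred limit law is unaffected by smooth perturbations of the background of order $n^{-1/2}$.
By the convolution theorem~\cite[Theorem~25.20]{vdv}, the limit law of any regular estimator is $N(0,V_*)$ convolved with another distribution.

For an integer $J$, let the controls be polynomials of degree at most $J$ with coefficients in $[-J,J]$.
Choose them to minimise the predicted variance $\int_B\int_\X\hat p\,(F-\hat\mu)^2/\hat\pi$, which is a convex quadratic problem.
Compute $\hat\theta(g)$, repeat with the two samples exchanged, and call the average $\bar\theta_J$.

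\begin{theorem}[Efficiency]\label{th:eff}
The estimator $\bar\theta_J$ is regular, and
\[
\sqrt{2n}\,\big(\bar\theta_J-\theta(g)\big)\longrightarrow N(0,V_J),\qquad V_J\downarrow V_*\quad\text{as }J\to\infty .
\]
Moreover $V_*\geq\Var\big(\ell g(m_-,X)\big)/\Pr(M\in B)$, where $X$ has density $p_0$ and $\ell$ uses the true flow.
\end{theorem}

The proof is in Appendix~\ref{app:eff}.
The variance is normalised to all $2n$ events, so splitting the data costs nothing asymptotically for a fixed selection.
The last inequality gives a floor on the uncertainty of the prediction which oversampling cannot remove.

\subsection{Application in a Sliding Window}

Consider a fixed number $N$ of pairs of a window and a selection, with both samples drawn from the whole spectrum.
Suppose each window has positive probability and satisfies the conditions of Theorem~\ref{th:rate}(b), and is trained on the training events it contains.
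Extend each weight $W_j$ by zero outside its window and compute $Z_j$ from all evaluation events.
Let $\hat C$ be the sample correlation matrix of the weights. The windows may overlap.

\begin{corollary}
Let $p_{\rm glob}$ be the probability that the largest coordinate of an $N(0,\hat C)$ vector exceeds the observed $\max_jZ_j$.
In the absence of signal, $p_{\rm glob}$ converges in distribution to the uniform law on $[0,1]$.
\end{corollary}

\begin{proof}
Each window contains a number of training events of order $n$.
With probability tending to one, the weights therefore have conditional means $o(n^{-1/2})$ and variances bounded below, and they are always bounded.
Fix any sequence of training samples with these properties, and pass to a subsequence on which the correlation matrix converges to some $C_0$.
The multivariate central limit theorem gives $(Z_j)_j\to N(0,C_0)$, and $\hat C\to C_0$ in probability.
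The maximum of a Gaussian vector with unit variances has a continuous distribution function, which varies continuously in supremum norm with the correlation matrix.
So $p_{\rm glob}$ is asymptotically uniform along every such subsequence, and the claim follows.
\end{proof}

\section{Conclusions}

We have shown that conditioning on the mass difference allows the error of a transported template to be measured in the side-bands and removed.
The bias which remains is of second order and is known in closed form.
For smooth backgrounds satisfying the rank condition, the corrected template predicts yields at the parametric rate and gives calibrated significances for learned cuts.
Its variance approaches the smallest that the side-bands allow.
With three or more features, no fixed template and no uncorrected flow transport controls the bias for all cuts at this level.

The guarantees have limits.
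They assume that the field is independent of the mass, that the features have a fixed range with density bounded below, and that no signal reaches the side-bands.
We have not tested these assumptions on dijet events.
The limit theorems do not establish relative accuracy in the far tail at finite $n$, and the smoothness requirement is sufficient but may not be necessary.
A nearly singular $G$ can make the variance large, although by Theorem~\ref{th:eff} the part $V_*$ is unavoidable in this model.

The finite search of Section~\ref{sec:train} is a device for the proofs.
In practice $\hat v$ and $\hat p$ would be neural networks, for which Theorem~\ref{th:bias} holds unchanged.
Measuring the gain on the LHC Olympics data is the natural next step.

\appendix

\section{The Rank Condition}\label{app:rank}

\paragraph{An example which satisfies it.}
Take $\pi$ uniform, $p_0=1$ and $v_j=\omega_jx_j(1-x_j)$ for $j\leq k$, with distinct $\omega_j>0$.
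With $y_j=e^{\omega_j(m-m_-)}$, the solution of Eq.~\eqref{eq:flow} is
\[
p=\prod_{j\leq k}\frac{y_j}{(x_j+(1-x_j)y_j)^2},\qquad\text{so that}\qquad
\partial_m\partial_j\log p=\frac{2\omega_jy_j}{(x_j+(1-x_j)y_j)^2}.
\]
Fix $x$, and suppose a linear combination of the components of $\xi$ vanishes on an interval of masses.
By analyticity it vanishes for all real $m$.
Dividing by $p$ and differentiating gives a linear relation among the functions $\partial_m\partial_j\log p$.
As $m\to-\infty$, the $j$th is asymptotic to a positive multiple of $e^{\omega_jm}$ if $x_j>0$, and of $e^{-\omega_jm}$ if $x_j=0$.
These exponents are distinct, so all $k$ coefficients vanish, and then so does the coefficient of $p$.

Thus $G(x)$ is positive definite at every $x$, and uniformly so by compactness.
The same is true if $\chi$ is replaced by any other smooth probability density on $I$.

\paragraph{Failure without it.}
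Let $d=k=2$, and let $v$ be a divergence-free field which is a rigid rotation on a central disc and vanishes near the boundary.
Choose the angle turned over $I$ to be less than half a revolution.
Take $p_0=1+b$, where $b$ is a small smooth function with zero integral, supported near an off-centre point of that disc.

If the support is small enough, there is a disc $O$ which contains the moving bump at the central mass of $S$ and never meets it at side-band masses.
Let $\Psi$ be an area-preserving diffeomorphism which is the identity outside $O$ and displaces the bump within $O$.
The push-forwards of $p$ and $v$ by $\Psi$ again satisfy Eq.~\eqref{eq:flow}.
At side-band masses $p=1$ on $O$, so the two backgrounds agree there. They differ in $S$.

\section{Proof of Lemma~\ref{lem:train}}\label{app:train}

With $\tau=m-m_-$, the solution of Eq.~\eqref{eq:flow} is
\begin{equation}\label{eq:sol}
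p(m,x)=p_0(\Phi_{-\tau}x)\exp\Big(-\int_0^\tau\dv v(\Phi_{-t}x)\,dt\Big).
\end{equation}
On $\cls$ it is bounded below and bounded in $C^s(I\times\X)$.
By Gr\"onwall's inequality it is Lipschitz, in supremum norm, as a function of $(p_0,v)\in C^0\times C^1$.

A ball in $C^s(\X)$ can be covered by $\exp(C\varepsilon^{-d/s})$ sets of supremum-norm diameter $\varepsilon$~\cite{kt}.
Apply this to $p_0$, $v$ and the first derivatives of $v$, and take one pair of the class from each cell which contains one.
This gives $\log|\mathcal N|\leq C\varepsilon_n^{-d/s}=Cn\varepsilon_n^2$.

\paragraph{Side-band density.}
For a density $q$ in $\mathcal N$, let $L(q)$ be the product of $q/p$ over the side-band training events, and put
\[
\mathfrak h^2(q)=\int_B\pi\,\Big(1-\int_\X\sqrt{pq}\,dx\Big)\,dm .
\]
Then $\E\sqrt{L(q)}=(1-\mathfrak h^2(q))^n\leq e^{-n\mathfrak h^2(q)}$.
If $p'$ in $\mathcal N$ is within $\varepsilon_n$ of $p$, then
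\[
\E\,\frac1{L(p')}=\Big(1+\int_B\pi\int_\X\frac{(p-p')^2}{p'}\Big)^n\leq e^{Cn\varepsilon_n^2}.
\]
By Markov's inequality and a union bound, with probability at least $1-2t$,
\[
L(p')\geq t\,e^{-Cn\varepsilon_n^2}\qquad\text{and}\qquad\sqrt{L(q)}\leq t^{-1}|\mathcal N|\,e^{-n\mathfrak h^2(q)}\quad\text{for all }q\text{ in }\mathcal N .
\]
Since $L(\hat p)\geq L(p')$, this gives $n\mathfrak h^2(\hat p)\leq Cn\varepsilon_n^2+\tfrac32\log(1/t)$.
The densities are bounded above and $\pi$ is bounded below, so $w=p-\hat p$ satisfies $\|w\|_{L^2(B\times\X)}=O_P(\delta_0)$.

On each side-band we use the interpolation inequality $\|w\|_{H^j}\leq C\|w\|_{L^2}^{1-j/s}\|w\|_{H^s}^{j/s}$~\cite[Theorem~5.2]{af}. It yields
\begin{equation}\label{eq:wB}
\|w\|_{H^j(B\times\X)}=O_P(\delta_j),\qquad j=0,1,2 .
\end{equation}

\paragraph{Transformer.}
The pair $(\hat v,\hat p)$ satisfies Eq.~\eqref{eq:flow}. Subtracting this from Eq.~\eqref{eq:nonclosure} gives
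\begin{equation}\label{eq:w}
\partial_mw+\dv(\hat vw)=a\cdot\xi\qquad\text{on }I\times\X .
\end{equation}
Multiplying by $\chi G^{-1}\xi$ and integrating in $m$,
\[
a=G^{-1}\int\chi\,\xi\,\big(\partial_mw+\dv(\hat vw)\big)\,dm .
\]
The coefficients are bounded in $C^1$, so $\|a\|_{H^j}\leq C\|w\|_{H^{j+1}(B\times\X)}=O_P(\delta_{j+1})$ for $j=0,1$.

\paragraph{Signal region density.}
Let $Q_t$ push densities forward by $\hat\Phi_t$.
By the form of Eq.~\eqref{eq:sol}, it is uniformly bounded on $L^2(\X)$ and $H^1(\X)$ for $|t|\leq|I|$.
Equation~\eqref{eq:w} gives
\begin{equation}\label{eq:duhamel}
w(m,\cdot)=Q_{m-m_0}w(m_0,\cdot)+\int_{m_0}^mQ_{m-m'}\big[a\cdot\xi(m',\cdot)\big]\,dm' .
\end{equation}
Taking norms and averaging over $m_0\in B$, we obtain
\[
\sup_m\|w(m,\cdot)\|_{H^j}\leq C\big(\|w\|_{H^j(B\times\X)}+\|a\|_{H^j}\big)=O_P(\delta_{j+1}),\qquad j=0,1 .\qquad\qed
\]

\section{Proof of Theorem~\ref{th:lower}}\label{app:lower}

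We reduce the problem to estimating the field, and then apply Assouad's method~\cite{tsy}.

\paragraph{A template determines the field.}
Let $v^\circ$ be the field of the example in Appendix~\ref{app:rank}.
Fix a smooth probability density $\chi_S$ supported in the interior of $S$, and define $G_S$ by Eq.~\eqref{eq:rank} with $\chi_S$ for $\chi$.
For $p_0=1$ and $v$ in a small $C^{s+1}$ neighbourhood of $v^\circ$, the background lies in $\cls$ and $G_S^{-1}$ is uniformly bounded.

For $\psi\in C^1(\X)$, let $\Gamma$ be $\psi$ times the first component of $\chi_SG_S^{-1}\xi$. Then $\int\Gamma\xi\,dm=(\psi,0,\dots,0)$.
Let $v'$ be a field with $\|v'\|_\infty\leq R$, and write $D'=\partial_m+v'\cdot\nabla$.
Integration by parts gives
\[
\int_\X\psi\,\dv(v'-v)\,dx=\iint\Gamma\,\dv\big((v'-v)p\big)=\iint\Gamma\,\big(\partial_mp+\dv(v'p)\big)=-\theta(D'\Gamma).
\]
Call a measure $\nu$ \emph{compatible} with $v'$ if $\nu(D'\Gamma)=0$ for all $C^1$ functions $\Gamma$ whose support in mass is inside the interior of $S$.
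Since $\|D'\Gamma\|_\infty\leq C\|\psi\|_{C^1}$, a compatible measure satisfies
\begin{equation}\label{eq:decode}
\Big|\int_\X\psi\,\dv(v'-v)\,dx\Big|=\big|(\nu-\theta)(D'\Gamma)\big|\leq C\,\|\psi\|_{C^1}\,\Delta(\nu,\theta).
\end{equation}
A prediction of type (ii) is compatible with $\hat v$, because $D\Gamma$ integrates to zero along each trajectory.
The measure $\theta$ of any background in $\cls$ is compatible with its own field.

\paragraph{The hypotheses.}
Let $h=1/\lceil n^{1/(2s+d)}\rceil$, and divide $\X$ into $h^{-d}$ cubes of side $h$ with lower corners $z_j$.
Fix a nonzero smooth $\zeta$ with compact support in $(0,1)^d$.
Let $u_j$ be the field with first component $c_0h^{s+1}\zeta((x-z_j)/h)$ and other components zero.

For each sign vector $b$, take $v^b=v^\circ+\sum_jb_ju_j$, with $p_0=1$ and $\pi$ uniform.
We have $\|v^b-v^\circ\|_{C^{s+1}}\leq Cc_0$, so for small $c_0$ all these fields are in the neighbourhood above.

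If $b$ and $b'$ differ only at $j$, Eq.~\eqref{eq:duhamel} with $m_0=m_-$ gives
\[
\|p^b-p^{b'}\|_2\leq C\|u_j\|_{H^1}\leq Cc_0h^{s+d/2}.
\]
The densities are bounded below, so the Kullback--Leibler divergence between the two training samples is at most $Cc_0^2nh^{2s+d}\leq Cc_0^2$.
Choose $c_0$ so that this is at most $1/2$.
By Pinsker's inequality the total variation distance is then at most $1/2$.
Hence any estimate of $b_j$ is wrong with probability at least $1/4$ when $b$ is uniformly distributed.

\paragraph{The bound.}
Put $\psi_j=h\,(\partial_1\zeta)((x-z_j)/h)$. Then
\[
\int\psi_j\dv(v^b-v^\circ)=b_j\lambda,\qquad\lambda=c_0h^{s+1+d}\int(\partial_1\zeta)^2>0 .
\]
For any estimated field $v'$, the sign of $\int\psi_j\dv(v'-v^\circ)$ is an estimate of $b_j$.
When it is wrong, $|\int\psi_j\dv(v'-v^b)|\geq\lambda$. Summing over $j$,
\begin{equation}\label{eq:assouad}
\max_b\;\E_b\sum_j\Big|\int\psi_j\dv(v'-v^b)\Big|\geq\frac{\lambda h^{-d}}4=c\,h^{s+1}.
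\end{equation}
The $\psi_j$ have disjoint supports, so $\|\sum_j\pm\psi_j\|_{C^1}\leq C$ for every choice of signs.
By Eq.~\eqref{eq:decode}, the sum in Eq.~\eqref{eq:assouad} is at most $C\Delta(\nu,\theta^b)$ whenever $\nu$ is compatible with $v'$.
Taking $v'=\hat v$ proves the theorem for type (ii).

For type (i), let $\hat b$ minimise $\Delta(\nu,\theta^b)$ over $b$.
Apply the same argument to $v'=v^{\hat b}$ and the compatible measure $\theta^{\hat b}$, and use $\Delta(\theta^{\hat b},\theta^b)\leq2\Delta(\nu,\theta^b)$. \qed

\section{Proof of Theorem~\ref{th:eff}}\label{app:eff}

Until the last step, $\ell$, $K$, $e_f$, $\Lambda$ and $F$ are built from the true $(v,p)$.
With $\mu=\int Fp\,dx$, define
\[
\varphi_{f,\alpha}=-\one_B\,(F-\mu)/\pi .
\]

\paragraph{The efficiency bound.}
Consider the paths $v+tu$, $p_0(1+t\eta)$, $\pi(1+t\beta)$, with $u$ a smooth field and $\eta,\beta$ smooth and centred under $p_0,\pi$.
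They stay in $\cls$ for small $|t|$, since the background is interior.
By Eq.~\eqref{eq:sol} the density is continuously differentiable in $t$, with a derivative $\dot p\in C^1$ satisfying
\[
\partial_m\dot p+\dv(v\dot p)=-\dv(up),\qquad\dot p(m_-,\cdot)=\eta p_0,\qquad\int\dot p\,dx=0 .
\]
As the densities are bounded below, the paths are differentiable in quadratic mean.
The score is $\beta+\one_B\dot p/p$, and the derivative of the target is $\dot\theta=\iint g\dot p$.

By Lemma~\ref{lem:parts}, $\iint F\dot p=\iint\Lambda\dv(up)=0$.
Since $F=g$ on $S\times\X$ and $\E[\varphi_{f,\alpha}\,|\,M]=0$, it follows that
\begin{equation}\label{eq:gradient}
\dot\theta=\E\big[\varphi_{f,\alpha}\,(\beta+\one_B\dot p/p)\big].
\end{equation}
All $\varphi_{f,\alpha}$ thus have the same projection $\varphi_*$ on the closed linear space of scores.
By definition $V_*=\E\varphi_*^2$, so $\E\varphi_{f,\alpha}^2\geq V_*$.
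The two parts of the score are orthogonal, and $\varphi_{f,\alpha}$ is orthogonal to the first.
Therefore $\varphi_*$ vanishes for $M\in S$ and has conditional mean zero given $M$.

If $u=0$, then $\dot p=p\cdot\eta(\Phi_{m_--m}x)$, and for every $f\in L^2$
\begin{equation}\label{eq:eta}
\iint f\dot p=\int_\X p_0\,\eta\;\ell f(m_-,\cdot)\,dx .
\end{equation}
For $\beta=0$ the squared norm of this score is $\Pr(M\in B)\int p_0\eta^2$.
Cauchy--Schwarz, with $f=g$ and $\eta$ approaching the centred $\ell g(m_-,\cdot)$, gives the lower bound on $V_*$.

\paragraph{The efficient function has the form of Eq.~\eqref{eq:F}.}
Let $\mathcal A$ be the space of $A\in L^2(\X;\R^{k+1})$ whose distributional derivative $v\cdot\nabla A$ in the open cube is in $L^2$, with norm $\|A\|_2+\|v\cdot\nabla A\|_2$.
The maps taking $f$ to $\ell f$, $Kf$, $e_f$ and $\dot e_f$ are bounded on $L^2$.
Equation~\eqref{eq:edot} gives $v\cdot\nabla e_f=\dot e_f$ for bounded $f$, and by continuity for all $f\in L^2$.
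So $e_f\in\mathcal A$, and Eq.~\eqref{eq:F} defines a continuous map from $(f,A)\in L^2\times\mathcal A$ to $F\in L^2$.

Let $f_1$ equal $g$ on $S\times\X$ and $-\pi\varphi_*$ on $B\times\X$.
Equation~\eqref{eq:gradient} holds for $\varphi_*$, so $\iint f_1\dot p=0$ for all paths.
By Eq.~\eqref{eq:eta}, $\ell f_1$ is almost everywhere a constant $c_1$.
Then $f_*=f_1-c_1\chi$ equals $g$ on $S\times\X$, has $\ell f_*=0$, and still satisfies $\iint f_*\dot p=0$.
The identity for $Kf$ in Lemma~\ref{lem:parts} extends to $L^2$ by continuity, and gives
\[
0=\iint f_*\dot p=\iint Kf_*\,\dv(up)=\int_\X(\dv u,u)\cdot e_{f_*}\,dx
\]
for every smooth field $u$.
This says that $A_*=e_{f_*}$ has the form $(\alpha_*,\nabla\alpha_*)$ in the sense of distributions.
Inserting $(f_*,A_*)$ in Eq.~\eqref{eq:F} gives $F=f_*$.
On $B$ we then have $\mu=-c_1\chi$, so $-\one_B(F-\mu)/\pi=\varphi_*$.

\paragraph{Approximation by polynomials.}
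We use the commutator argument of Friedrichs, as in Ref.~\cite{dl}, adapted to the cube.
Let $j$ be a smooth probability density with compact support in the open unit ball. For $\varepsilon<1/4$ put
\[
j_\varepsilon(x,x')=\varepsilon^{-d}j\Big(\frac{x'-(1-2\varepsilon)x-\varepsilon(1,\dots,1)}{\varepsilon}\Big),\qquad
T_\varepsilon A(x)=\int j_\varepsilon(x,x')A(x')\,dx' .
\]
For each $x\in\X$ the kernel has compact support in the open cube, on which $|x-x'|\leq C\varepsilon$.
Also $T_\varepsilon$ tends strongly to the identity on $L^2$.

For $A\in\mathcal A$, the difference $v\cdot\nabla T_\varepsilon A-T_\varepsilon(v\cdot\nabla A)$ is obtained by integrating $A$ against the kernel
\[
\big(v(x')-(1-2\varepsilon)v(x)\big)\cdot\nabla_{x'}j_\varepsilon+j_\varepsilon\,\dv v(x').
\]
As $v$ is Lipschitz, this is bounded by $C\varepsilon^{-d}\one\{|x-x'|\leq C\varepsilon\}$.
The corresponding operators are therefore uniformly bounded on $L^2$.
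They tend to zero on smooth functions, and hence on all of $L^2$.
So $T_\varepsilon A_*\to A_*$ in $\mathcal A$.

The smooth function $\alpha_\varepsilon=T_\varepsilon\alpha_*$ has $\nabla\alpha_\varepsilon=(1-2\varepsilon)T_\varepsilon\nabla\alpha_*$.
Thus $(\alpha_\varepsilon,\nabla\alpha_\varepsilon)\to A_*$ in $\mathcal A$.
Polynomials are dense in $C^2(\X)$ and in $L^2(B\times\X)$, so $\varphi_*$ is an $L^2$ limit of functions $\varphi_{f,\alpha}$ with polynomial controls.

The controls allowed at level $J$ give a compact convex set of functions $\varphi_{f,\alpha}$.
Let $\varphi_J$ be its unique element of least norm, and $V_J=\E\varphi_J^2$.
These sets increase with $J$ and exhaust the polynomial controls, so $V_J\downarrow V_*$.

\paragraph{Estimated weights.}
By Lemma~\ref{lem:train}, $\hat v\to v$ and $\hat p\to p$ in $L^2$, in probability.
They are bounded in $C^{s+1}$ and $C^s$ with $s\geq4$, so by compactness they converge in $C^1$ and $C^2$ respectively.
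For continuous $f$, the function $F$ built from $(\hat v,\hat p)$ then converges uniformly to the one built from $(v,p)$.
By Eq.~\eqref{eq:bounds} and density, it converges in $L^2$ for every bounded $f$.

Also $\hat\pi\to\pi$ in $L^2$, with both bounded above and below.
Hence $-\one_BW\to\varphi_{f,\alpha}$ in $L^2$, and the predicted variance tends to $\E\varphi_{f,\alpha}^2$.
Both limits are uniform over the controls at level $J$, since these enter affinely through finitely many bounded coefficients.
By uniqueness of the element of least norm, $-\one_BW\to\varphi_J$ in $L^2$ for the selected controls.

Theorem~\ref{th:rate}(a) makes the conditional bias $o_P(n^{-1/2})$.
Chebyshev's inequality, applied given the training sample, allows the centred average of $-\one_BW$ to be replaced by that of $\varphi_J$ with error $o_P(n^{-1/2})$.
Averaging over the two samples,
\[
\bar\theta_J-\theta(g)=\frac1{2n}\sum_{i=1}^{2n}\varphi_J(M_i,X_i)+o_P(n^{-1/2}).
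\]
The central limit theorem gives the stated limit.
Regularity follows from Eq.~\eqref{eq:gradient} and Le Cam's third lemma~\cite[Example~6.7]{vdv}. \qed

\end{document}
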